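\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6in,8.6in},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[The fractional PME with variable density: all decay rates]{Asymptotics for the fractional porous medium equation with variable density: all decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behaviour of nonnegative finite-mass solutions to $\rho u_t+(-\Delta)^s(u^m)=0$ in $\R^d$ when $\rho(x)\sim c|x|^{-\gamma}$ at infinity, for every $\gamma\ge0$. Solutions approach a Barenblatt-type solution in the whole range $\gamma<\gamma_*=d-(d-2s)/m$, and they do so uniformly if $\gamma<2s$. In the critical case $\gamma=2s$, left open by Grillo, Muratori and Punzo, the profile has a logarithmic singularity and we find the exact decay of the solution. For $\gamma>\gamma_*$ the relative error with respect to the separable solution is of exact order $1/t$. For $\gamma=\gamma_*$ the attractor is the separable solution truncated at an explicit radius.
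\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour for large times of nonnegative solutions to
\begin{equation}\label{P}
\begin{cases}
\rho(x)u_t+(-\Delta)^s(u^m)=0 & \text{in }\R^d\times(0,\infty),\\
\rho(x)u=\mu & \text{on }\R^d\times\{0\},
\end{cases}
\end{equation}
where $m>1$, $s\in(0,1)$, $d>2s$, and $\mu$ is a positive finite measure of mass $M>0$. The density is always assumed to satisfy
\begin{equation}\label{H}
\rho>0\ \text{a.e.},\qquad \rho\in L^p(\R^d)+L^\infty(\R^d)\ \text{ for some } p\in\left(\tfrac d{2s},\infty\right).
\end{equation}
In most of our results we also ask that
\begin{equation}\label{Hg}
\operatorname*{ess\,lim}_{|x|\to\infty}|x|^\gamma\rho(x)=c_\infty\in(0,\infty)\quad\text{for some }\gamma\ge0,
\end{equation}
and we then write $\rho_\infty(x)=c_\infty|x|^{-\gamma}$.

In the local case $s=1$, $d\ge3$, explicit source-type solutions are available. They attract general solutions if $\gamma<2$, by \cite{RV}, and if $\gamma=2$, by \cite{NR}. For $\gamma>2$, Kamin, Reyes and V\'azquez \cite{KRV} proved convergence to a separable solution. They also showed that singular source-type solutions describe the outer region when $2<\gamma<d-(d-2)/m$. The pure power $\rho=|x|^{-2}$ is studied in \cite{IS}, and non-integrable data in \cite{MPQ}.

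For $s\in(0,1)$ and $\rho\equiv1$, the basic theory is in \cite{DQRV}, and uniform convergence to a Barenblatt solution is due to V\'azquez \cite{Va}. To our knowledge, the best results for variable densities are those of Grillo, Muratori and Punzo \cite[Theorems 3.1 and 3.4]{GMP1}:
\begin{enumerate}[i)]
\item if \eqref{Hg} holds with $\gamma<2s$ and $\gamma\le d-2s$, and $\rho$ is comparable to a power near the origin, then $u$ approaches a Barenblatt-type solution in weighted $L^1$;
\item if $\rho$ is locally H\"older continuous and $\rho\le C|x|^{-\gamma}$ at infinity with $\gamma>2s$, then $t^{1/(m-1)}u$ converges, monotonically and in $L^r_{\rm loc}$ for $r<\infty$, to a profile given by a sublinear elliptic equation.
\end{enumerate}
The restriction $\gamma\le d-2s$ comes from the well posedness theory of \cite{GMP2}. Uniform convergence is not obtained in \cite{GMP1}, for lack of regularity results, and the case $\gamma=2s$ is posed there as an open problem.

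Our goal is to treat every $\gamma\ge0$. The picture depends on $2s$ and on the second critical exponent
\[
\gamma_*=d-\frac{d-2s}{m}\in(2s,d).
\]
Let $\cB$ be the Barenblatt-type solution of mass $M$, which lives on the scale $|x|\sim t^\kappa$, and let $\cU$ be the separable solution. Both are defined in Section \ref{mr}. We shall prove the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & attractor in weighted $L^1$ & pointwise behaviour\\ \hline
$0\le\gamma<2s$ & $\cB$ & $\|u-\cB\|_\infty=o(\|\cB\|_\infty)$\\
$\gamma=2s$ & $\cB$ (logarithmic singularity) & $\|u\|_\infty^{m-1}\sim C\,t^{-1}\log t$\\
$2s<\gamma<\gamma_*$ & $\cB$ (power singularity) & $u/\cU\to1$ for $|x|=o(t^\kappa)$\\
$\gamma=\gamma_*$ & $\cU\,\chi_{\{\log|x|<Ct^{1/m}\}}$ & $u/\cU\to1$ behind the front\\
$\gamma>\gamma_*$ & $\cU$ & $c/t\le1-u/\cU\le C/t$ in $\R^d$
\end{tabular}
\end{center}

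We work with the Riesz potential $U$ of $\rho u$, which solves $U_t=-u^m$. A comparison principle for potentials lets us compare solutions having \emph{different} densities. It shows that the rescaled potentials form a Cauchy family, so no well posedness theory for the singular limit problem is needed. Moreover, $U$ is a concave function of $t^{-1/(m-1)}$. Hence uniform convergence of potentials passes to the solutions, and no regularity theory is needed either.

Several ingredients have earlier sources. The use of potentials goes back to Pierre \cite{Pi}, and was adapted to \eqref{P} in \cite{GMP2}. Time monotonicity is due to B\'enilan and Crandall \cite{BC}, and its use to bound $u^m$ by $U$ to Bonforte and V\'azquez \cite{BV}. Our comparison principle rests on the Lewy--Stampacchia inequality \cite{LS}. The sublinear equation is modelled on \cite{BK}, and the bound $u\le\cU$ appears in \cite[Lemma 5.1]{GMP1}. The rate $1/t$ is known in bounded domains \cite{AP,BSV}. For $s=1$, our profile for $\gamma=\gamma_*$ corresponds, through the Kelvin transform, to the one found in \cite{IS} for radial solutions with $\rho=|x|^{-2}$.

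\smallskip
\noindent{\bf Organization of the paper.} Section \ref{pre} fixes the setting and Section \ref{mr} contains the statements. Section \ref{tools} provides the comparison principle and a priori estimates. Rapidly decaying densities are treated in Section \ref{fast}, the range $\gamma<\gamma_*$ in Section \ref{slow}, and the two critical exponents in Section \ref{crit}. Well posedness is proved in Appendix \ref{app}.

\section{Preliminary results}\label{pre}

We set
\[
\sigma=d-2s,\qquad q=\frac m{m-1},\qquad \theta(t)=[(m-1)t]^{-\frac1{m-1}},\qquad \jx=\max\{1,|x|\},
\]
so that $\theta'=-\theta^m$ and $\gamma_*=2s+\sigma/q$. We write $\cA_R=B_{2R}\setminus B_R$, $\omega=|\mathbb S^{d-1}|$ and $\|g\|_{1,\rho}=\int|g|\rho$. Inequalities between functions hold a.e.\ in $x$. The constants $c,C>0$ may depend on the density and on the solution, but not on $x$, $t$ or on scaling parameters.

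\subsection{Riesz potentials}
Let $I(x)=k|x|^{-\sigma}$, with $k=\Gamma(\frac d2-s)/(4^s\pi^{d/2}\Gamma(s))$, be the kernel of $(-\Delta)^{-s}$. Let $\dot H^s$ be the completion of $C_c^\infty(\R^d)$ for the scalar product $\cE(\phi,\psi)=\int(-\Delta)^{s/2}\phi\,(-\Delta)^{s/2}\psi$, and let $\dot H^{-s}$ be its dual. We use the following standard facts (see \cite{La} for potential theory).
\begin{enumerate}[(P1)]
\item A function $0\le g\in L^1_{\rm loc}$ belongs to $\dot H^{-s}$ if and only if $\|g\|_{\dot H^{-s}}^2=\int g\,(I*g)<\infty$. In that case $\cE(I*g,\phi)=\int g\phi$ for all $\phi\in\dot H^s$, with absolutely convergent integral. Moreover $\cE(\phi,\phi_+)\ge\cE(\phi_+,\phi_+)$, and $\cE(\phi,\zeta(\phi))\ge0$ if $\zeta$ is Lipschitz, nondecreasing and $\zeta(0)=0$.
\item If $\nu$ is a finite measure, then $\int_{\cA_R}I*\nu\big/\int_{\cA_R}I$ tends to $\nu(\R^d)$ as $R\to\infty$ and to $\nu(\{0\})$ as $R\to0$. Indeed, it equals $\int\phi(x/R)\dd\nu$ for some $\phi\in C_0(\R^d)$ with $\phi(0)=1$.
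\item For $x\neq0$, the mean of $I(x-\cdot)$ over $\partial B_r$ is strictly larger than $k\max\{|x|,r\}^{-\sigma}$. Indeed, the mean is symmetric in $|x|$ and $r$, and $\Delta I>0$ away from the origin.
\item If $0\le g\in L^1_\rho\cap L^\infty$, then $\rho g\in L^1\cap L^p$, so that $I*(\rho g)\in C_0(\R^d)\cap\dot H^s$. If $g$ has compact support, then $|x|^\sigma I*(\rho g)\to k\|g\|_{1,\rho}$ at infinity. The potential of a nonzero positive measure is at least $c\jx^{-\sigma}$.
\item Let $\rho\le C|x|^{-\gamma}$ outside a ball and $j\ge0$. Then $I*(\rho\langle\cdot\rangle^{-j})$ is at most $C\jx^{2s-\gamma-j}$ if $2s<\gamma+j<d$, and at most $C\jx^{-\sigma}$ if $\gamma+j>d$.
\item $I=\int_0^\infty p_t\dd t$, where the fractional heat kernel $p_t$ is comparable to $\min\{t^{-d/2s},t|x|^{-d-2s}\}$, see \cite{BG}.
\end{enumerate}

\subsection{Weak solutions}
We adopt the notion of solution of \cite{GMP1,GMP2}.

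\begin{den}
A weak solution to \eqref{P} is a nonnegative $u\in L^\infty((0,\infty);L^1_\rho)$, bounded in $\R^d\times(\tau,\infty)$ for each $\tau>0$, such that $u^m\in L^2_{\rm loc}((0,\infty);\dot H^s)$,
\[
\int_0^\infty\!\!\int\rho u\,\varphi_t\dd x\dd t=\int_0^\infty\cE(u^m,\varphi)\dd t\qquad\forall\varphi\in C_c^\infty(\R^d\times(0,\infty)),
\]
and $\operatorname{ess\,lim}_{t\to0}\int\rho u(t)\phi=\int\phi\dd\mu$ for all bounded continuous $\phi$.
\end{den}

Given a solution, we always write
\[
f=\rho u,\qquad U(t)=I*f(t),\qquad U(0)=I*\mu,\qquad v=(u/\theta)^m,\qquad Z=U/\theta .
\]
We also set $\cT\phi=I*(\rho\,\phi^{1/m})$, so that $Z=\cT v$. The next result is proved in Appendix \ref{app}.

\begin{pro}\label{wp}
Under \eqref{H}, problem \eqref{P} has a unique weak solution. After a modification on a null set of times, it has the following properties.
\begin{enumerate}[(a)]
\item $U:(0,\infty)\to\dot H^s$ is locally absolutely continuous, $U_t=-u^m$, and $U(t)\uparrow U(0)$ as $t\downarrow0$.
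\item $v(t)$, and hence $Z(t)$, is nondecreasing in $t$.
\item $\|u(t)\|_{1,\rho}\le M$, and $\|(u(t)-\tilde u(t))_+\|_{1,\rho}$ is nonincreasing for any two solutions $u,\tilde u$.
\item $\|u(t)\|_\infty\to0$ as $t\to\infty$.
\end{enumerate}
For data $\mu=\rho u_0$ with $u_0\in L^1_\rho\cap L^\infty$, $U$ is continuous in $\dot H^s$ at $t=0$ and (c) holds down to $t=0$.
\end{pro}

Since $U_t=\theta'v$, property (b) gives
\begin{equation}\label{conc}
\frac{U(t_1)-U(t)}{\theta(t_1)-\theta(t)}\le v(t)\le\frac{U(t)-U(t_2)}{\theta(t)-\theta(t_2)}\qquad\text{for }0<t_1<t<t_2 .
\end{equation}
In particular $U$ is a concave function of $\theta$. Letting $t_2\to\infty$ we get
\begin{equation}\label{key}
v\le Z,\qquad\text{that is}\qquad u^m(t)\le\frac{U(t)}{(m-1)t}\le\frac{U(0)}{(m-1)t}.
\end{equation}

We call a solution \emph{simple} if $\mu=\rho u_0$ with $u_0$ bounded and compactly supported. In that case $U(0)\le C\jx^{-\sigma}$. For any solution $u$ and any $\tau>0$, the simple solutions $u^n$ with data $u_0^n=u(\tau)\chi_{B_n}$ satisfy, by (c),
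\begin{equation}\label{approx}
u^n(t)\le u(t+\tau),\qquad\lim_{n\to\infty}\sup_{t\ge0}\|u(t+\tau)-u^n(t)\|_{1,\rho}=0 .
\end{equation}

\section{Main results: large time behaviour of solutions}\label{mr}

From now on \eqref{H} is in force and $u$ is the weak solution to \eqref{P}.

\subsection{Rapidly decaying densities}

\begin{thm}\label{T1}
Assume that $\rho\le C_0|x|^{-\gamma}$ outside a ball, for some $\gamma>2s$. Then the equation $w=I*(\rho w^{1/m})$ has a minimal positive solution $w$, and $w\in C_0(\R^d)$. Setting $\cU(x,t)=\theta(t)w^{1/m}(x)$, we have $u\le\cU$ and
\begin{equation}\label{unif1}
\lim_{t\to\infty}t^{\frac1{m-1}}\|u(t)-\cU(t)\|_\infty=0 .
\end{equation}
If $\gamma>\gamma_*$, there are $c,C>0$, depending on $u$, such that
\begin{equation}\label{rate}
\frac ct\le1-\frac{u(x,t)}{\cU(x,t)}\le\frac Ct\qquad\text{in }\R^d,\ \text{for all }t\ge1 .
\end{equation}
\end{thm}

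\begin{oss}\rm
The threshold $\gamma_*$ is optimal. If \eqref{Hg} holds with $2s<\gamma\le\gamma_*$, then $\cU(t)\notin L^1_\rho$ by Lemma \ref{Lw}. Hence $\|1-u(t)/\cU(t)\|_\infty=1$ for all $t$.
\end{oss}

\subsection{Slowly decaying and intermediate densities}
For $0\le\gamma<\gamma_*$ let
\[
\kappa=\frac1{m(\gamma_*-\gamma)}=\frac1{d(m-1)+2s-m\gamma},\qquad\alpha=(d-\gamma)\kappa,\qquad\beta=\frac{\gamma-2s}{m-1}.
\]
We note the identities $m\alpha=1+\kappa\sigma$ and $\alpha=\frac1{m-1}+\kappa\beta$.

\begin{den}\label{Dprof}
A Barenblatt profile of mass $M$ is a continuous function $F:(0,\infty)\to[0,\infty)$ such that $\int\rho_\infty F(|x|)\dd x=M$ and $\cB(x,t)=t^{-\alpha}F(t^{-\kappa}|x|)$ satisfies
\begin{equation}\label{Beq}
I*(\rho_\infty\cB(t))+\int_0^t\cB^m(\tau)\dd\tau=MI\qquad\text{in }\R^d\setminus\{0\},\ \text{for all }t>0 .
\end{equation}
\end{den}

Equation \eqref{Beq} is the integrated form of \eqref{P} with $\rho=\rho_\infty$ and $\mu=M\delta_0$. For $2s<\gamma<\gamma_*$ we define $K_\gamma\in(0,\infty)$ by $I*|\cdot|^{-m\beta-2s}=K_\gamma|x|^{-m\beta}$; this makes sense because $0<m\beta<\sigma$.

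\begin{thm}\label{T2}
Assume \eqref{Hg} with $0\le\gamma<\gamma_*$. There is exactly one Barenblatt profile $F$ of mass $M$, and it is positive. Moreover
\begin{gather}
\lim_{t\to\infty}\int_{\R^d}|u(x,t)-\cB(x,t)|\,|x|^{-\gamma}\dd x=0,\label{L1}\\
\lim_{t\to\infty}t^\alpha\|u(t)-\cB(t)\|_{L^\infty(|x|\ge\delta t^\kappa)}=0\qquad\forall\delta>0 .\label{outer}
\end{gather}
\begin{enumerate}[(i)]
\item If $\gamma<2s$, then $F$ extends continuously to $r=0$, and \eqref{outer} holds with $\delta=0$.
\item If $\gamma>2s$, then $r^\beta F(r)\to\big(\frac{c_\infty K_\gamma}{m-1}\big)^{1/(m-1)}$ as $r\to0$. For each $\ve>0$ there is $\delta>0$ such that $1-\ve\le u/\cU\le1$ wherever $\jx\le\delta t^\kappa$.
\end{enumerate}
\end{thm}

\subsection{Critical densities}
Let us set
\[
\Lambda=\frac{c_\infty k\omega}m=\frac{2^{1-2s}\,c_\infty\,\Gamma(\frac d2-s)}{m\,\Gamma(s)\,\Gamma(\frac d2)},\qquad a=(m-1)\Lambda=\frac{c_\infty k\omega}q .
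\]

\begin{thm}\label{T3}
Assume \eqref{Hg} with $\gamma=2s$, so that $\alpha=\frac1{m-1}$ and $\kappa=\frac1{(m-1)\sigma}$. Then, in addition to \eqref{L1} and \eqref{outer}, for each $\ve>0$ there is $\delta>0$ such that
\begin{equation}\label{log}
\left|\frac{t\,u^{m-1}(x,t)}{\Lambda\log(t^\kappa/\jx)}-1\right|\le\ve\qquad\text{wherever }\jx\le\delta t^\kappa .
\end{equation}
Moreover $F^{m-1}(r)\sim\Lambda\log(1/r)$ as $r\to0$ and, whatever the initial datum,
\[
\|u(t)\|_\infty\sim\Big(\kappa\Lambda\,\frac{\log t}t\Big)^{\frac1{m-1}}\qquad\text{as }t\to\infty .
\]
\end{thm}

\begin{thm}\label{T4}
Assume \eqref{Hg} with $\gamma=\gamma_*$, and define $R(t)$ by $\log R(t)=a^{-1}(kM)^{1/q}[(m-1)t]^{1/m}$. Then
\begin{equation}\label{trunc}
\lim_{t\to\infty}\big\|u(t)-\cU(t)\chi_{B_{R(t)}}\big\|_{1,\rho}=0 .
\end{equation}
Moreover, for each $\vartheta\in(0,1)$, $u(t)/\cU(t)\to1$ uniformly in $\{|x|\le R(t)^\vartheta\}$.
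\end{thm}

\begin{oss}\rm
In the range of \cite[Theorem 3.4]{GMP1}, \eqref{L1} shows that $\cB$ is the Barenblatt solution considered there. In general we prove uniqueness for \eqref{Beq} only among self-similar solutions. We do not address rates of convergence for $\gamma\le\gamma_*$, nor the relative error in the far tail $|x|\gg t^\kappa$.
\end{oss}

\section{Comparison of potentials and a priori estimates}\label{tools}

The first lemma does not rely on Proposition \ref{wp}.

\begin{lem}\label{comp}
Let $g_1,g_2:[0,\infty)\to\dot H^{-s}$ be continuous, and locally absolutely continuous in $(0,\infty)$, with values among nonnegative $L^1_{\rm loc}$ functions. Let $W=I*(g_1-g_2)$, and suppose that for a.e.\ $t$
\[
W_t\le0\quad\text{a.e.\ in }\{g_1(t)>g_2(t)\}.
\]
Then the distance $D(t)$ in $\dot H^s$ from $W(t)$ to the cone $\mathcal K=\{\phi\le0\}$ is nonincreasing, and $D^2\le\int W_+\,g_1$. In particular, $W(0)\le0$ implies $W\le0$.
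\end{lem}

\begin{proof}
Fix $t$ and let $h=(g_1-g_2)_+$. The set $\{0\le g\le h\}$ is convex, closed and bounded in $\dot H^{-s}$. Let $g$ minimize $\frac12\|g\|^2_{\dot H^{-s}}-\int Wg$ on it, and let $P=I*g$. Then $\int(P-W)(g'-g)\ge0$ for all $0\le g'\le h$. The choice $g'=h\chi_{\{W>P\}}$ shows that $g=h$ on $\{W>P\}$ and $g=0$ on $\{W<P\}$. By (P1),
\[
\|(W-P)_+\|^2_{\dot H^s}\le\cE(W-P,(W-P)_+)=\int(g_1-g_2-g)(W-P)_+\le0 .
\]
Thus $W-P\in\mathcal K$ and $\cE(W-P,P)=\int(W-P)g=0$. Also $\cE(\phi,P)\le0$ for all $\phi\in\mathcal K$. This means that $W-P$ is the projection of $W$ onto $\mathcal K$, whence $D^2=\cE(P,P)=\int Wg\le\int W_+g_1$.

The squared distance to $\mathcal K$ is a $C^1$ function on $\dot H^s$, whose gradient at $W$ is $2P$. Therefore $(D^2)'=2\int W_t\,g\le0$ for a.e.\ $t$, because $g$ vanishes outside $\{g_1>g_2\}$.
\end{proof}

\begin{lem}\label{bar}
Let $0\le g\in L^1\cap\dot H^{-s}$, $P=I*g$ and $\tau,T>0$. If $g\le\rho P^{1/m}$ and $\theta(T)P\le U(\tau)$, then $\theta(t+T)P\le U(t+\tau)$ for all $t\ge0$. The same holds with these three inequalities reversed.
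\end{lem}

\begin{proof}
Take $g_1=\theta(t+T)g$ and $g_2=f(t+\tau)$ in Lemma \ref{comp}. Where $g_1>g_2$ we have $\theta P^{1/m}>u$, so that $W_t=u^m-\theta^mP<0$. For the second statement, exchange $g_1$ and $g_2$.
\end{proof}

\begin{lem}\label{mass}
If \eqref{Hg} holds with $\gamma\le\gamma_*$, then $\|u(t)\|_{1,\rho}=M$ for all $t>0$.
\end{lem}

\begin{proof}
Let $u$ be simple. By \eqref{key}, $u^{m-1}\le Ct^{-1/q}|x|^{-\sigma/q}$, so $u^m\le Ct^{-1/q}|x|^{2s+\gamma-\gamma_*}f$ for large $|x|$. Hence, for large $R$,
\begin{equation}\label{flux}
0\le R^{-2s}\int_{\cA_R}(U(0)-U(t))\le CR^{\gamma-\gamma_*}\int_0^t\tau^{-1/q}\int_{\cA_R}f(\tau)\dd x\dd\tau .
\end{equation}
The right-hand side vanishes as $R\to\infty$, by dominated convergence. Since $\int_{\cA_R}I=cR^{2s}$, (P2) gives the claim. For a general solution, \eqref{approx} shows that the mass is constant on $(0,\infty)$, and it tends to $M$ as $t\to0$.
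\end{proof}

\begin{lem}\label{upper}
Assume \eqref{Hg} with $\gamma<\gamma_*$. Let $\ell=t^\kappa$ if $\gamma<2s$, and $\ell=\min\{\jx,t^\kappa\}$ otherwise. Then $U(x,t)\le C\ell^{-\sigma}$ for $t\ge1$.
\end{lem}

\begin{proof}
Fix $t\ge1$ and let $S=\sup_x\ell^\sigma U$, which is finite by (P4). We have $\ell(y)\ge\ell(x)/2$ for $y\in B_{\ell(x)/2}(x)$, and
\begin{equation}\label{kato}
\int_{B_{\ell/2}(x)}I(x-y)\rho(y)\dd y\le C\ell^{2s-\gamma}.
\end{equation}
If $\gamma<2s$, this follows from $\ell\ge1$ and $\rho\le\rho\chi_{B_{R_0}}+C|y|^{-\gamma}$, for a suitable $R_0$. Otherwise, either $|x|$ is large and $\rho\le C\ell^{-\gamma}$ on the ball, or both $|x|$ and $\ell$ are bounded.

We split $I*f$ over $B_{\ell/2}(x)$ and its complement. By \eqref{key} and \eqref{kato},
\[
\ell^\sigma U\le CM+C\ell^{d-\gamma}\,(t^{-1}\ell^{-\sigma}S)^{1/m}=CM+C\ell^{\gamma_*-\gamma}t^{-1/m}S^{1/m}.
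\]
As $\ell^{\gamma_*-\gamma}\le t^{1/m}$, we obtain $S\le CM+CS^{1/m}$, and so $S\le C$.
\end{proof}

\section{Asymptotic behaviour for rapidly decaying densities: proofs}\label{fast}

\begin{proof}[Proof of Theorem \ref{T1}]
Call \emph{supersolution} a positive, a.e.\ finite $\phi$ with $\cT\phi\le\phi$. By (P5), $I*\rho$ is bounded and vanishes at infinity, so the constant $\|I*\rho\|_\infty^q$ is a supersolution.

We claim that $v\le\phi$ for every supersolution $\phi$. Let $u$ be simple and fix $t$. By (P4), $Z(t)\le L\phi$ for some $L$. Then $Z=\cT v\le\cT Z\le L^{1/m}\phi$, and by iteration $v\le Z\le\phi$. For general $u$, \eqref{approx} gives $u(t+\tau)\le\theta(t)\phi^{1/m}$, and we let $\tau\to0$.

Thus $v(t)$ increases to a bounded function $w\not\equiv0$, and $Z(t)\uparrow\cT w\ge w$. Since $Z$ is bounded, $U(t)\to0$, so that
\[
U(t)=\int_t^\infty\theta^mv\dd\tau\le\theta(t)w .
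\]
Hence $\cT w=w$. It follows that $w$ is positive and belongs to $C_0(\R^d)$. It lies below every supersolution, so it is minimal and does not depend on $u$. We have also shown that $u\le\cU$.

For $t_1<t$, the monotonicity of $v$ gives
\[
\theta(t_1)(w-Z(t_1))=\int_{t_1}^\infty\theta^m(w-v)\dd\tau\ge(\theta(t_1)-\theta(t))(w-v(t)),
\]
that is
\begin{equation}\label{Ztov}
0\le w-v(t)\le\frac{w-Z(t_1)}{1-(t_1/t)^{1/(m-1)}}.
\end{equation}
By Dini's theorem in $C_0(\R^d)$, $Z(t)\to w$ uniformly. Taking $t_1=t/2$ in \eqref{Ztov} we get \eqref{unif1}.

Now let $\gamma>\gamma_*$. Since $\gamma+\sigma/m>d$, (P5) shows that a multiple of $\jx^{-\sigma}$ is a supersolution. Therefore $w\le C\jx^{-\sigma}$ and $w^{1/m}\in L^1_\rho\cap L^\infty$. Both parts of Lemma \ref{bar} then apply with $g=\rho w^{1/m}$ and $P=w$.

By (P4), $\theta(T)w\le U(1)$ for $T$ large. Hence $U(t)\ge U(t+1)\ge\theta(t+T)w$, and so $1-Z(t)/w\le C/t$. The upper bound in \eqref{rate} follows from \eqref{Ztov}.

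Next choose $\tau\in(0,1)$ with $\|\cU(\tau)\|_{1,\rho}>M$. Then $\theta(\tau)w-U(\tau)$ is the potential of the nonzero function $\rho\,(\cU(\tau)-u(\tau))\ge0$, so it is at least $c\jx^{-\sigma}\ge cw$. Thus $U(\tau)\le\theta(\tau+T')w$ for some $T'>0$. Lemma \ref{bar} yields $v\le Z\le(1+T'/t)^{-1/(m-1)}w$ for $t\ge\tau$, which gives the lower bound.
\end{proof}

We shall also need the behaviour of $w$ at infinity.

\begin{lem}\label{Lw}
Assume \eqref{Hg} with $2s<\gamma\le\gamma_*$. Then $w/\psi\to1$ as $|x|\to\infty$, where
\[
\psi=(c_\infty K_\gamma)^q\jx^{-m\beta}\ \text{ if }\gamma<\gamma_*,\qquad\psi=\jx^{-\sigma}\big(a\log(e\jx)\big)^q\ \text{ if }\gamma=\gamma_* .
\]
\end{lem}

\begin{proof}
The contribution of a fixed ball to $\cT\psi$ or to $\cT w$ is $O(|x|^{-\sigma})=o(\psi)$. We first check that $\cT\psi/\psi\to1$. If $\gamma<\gamma_*$, this follows by scaling from $\gamma+\beta=m\beta+2s$ and the definition of $K_\gamma$. If $\gamma=\gamma_*$, then $\rho\psi^{1/m}\sim c_\infty|y|^{-d}(a\log|y|)^{q-1}$. Hence, for each $\eta\in(0,1)$, as $r,|x|\to\infty$,
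\begin{equation}\label{wlog}
\int_{B_r}\rho\psi^{1/m}\sim\frac{(a\log r)^q}k,\qquad\int_{|y|>\eta|x|}I(x-y)\rho\psi^{1/m}\dd y\le C_\eta|x|^{-\sigma}(\log|x|)^{q-1}.
\end{equation}
As $I(x-y)=(1+O(\eta))I(x)$ for $|y|\le\eta|x|$, we again get $\cT\psi/\psi\to1$.

In particular a multiple of $\psi$ is a supersolution, so $w\le C\psi$. For the opposite bound, let $N(r)=\int_{B_r}\rho w^{1/m}$. Then $w(x)\ge k(2|x|)^{-\sigma}N(|x|)$, whence $N'\ge cr^{\gamma_*-\gamma-1}N^{1/m}$ for large $r$. We integrate and use $m\beta=\sigma-q(\gamma_*-\gamma)$ to find $w\ge c\psi$.

Thus the upper and lower limits $L_+$, $L_-$ of $w/\psi$ at infinity lie in $(0,\infty)$. The equation $w=\cT w$ gives $L_+\le L_+^{1/m}$ and $L_-\ge L_-^{1/m}$. So both equal $1$.
\end{proof}

\section{Asymptotic behaviour for slowly decaying and intermediate densities: proofs}\label{slow}

In this section \eqref{Hg} holds with $\gamma<\gamma_*$. Given a profile $F$, we write $\Phi=I*(\rho_\infty F)$ and $G(r)=r^\sigma\Phi(r)$, identifying radial functions with functions of $r=|x|$. Then \eqref{Beq} is equivalent to
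\begin{equation}\label{Geq}
G'(r)=\kappa^{-1}r^{\sigma-1}F^m(r),\qquad G(\infty)=kM .
\end{equation}
Moreover $G(0^+)=0$, by (P2).

\begin{lem}\label{uniq}
There is at most one Barenblatt profile of mass $M$.
\end{lem}

\begin{proof}
Let $F_1,F_2$ be two of them, let $\lambda>1$, and suppose that $S=\sup_r[G_1(r)-G_2(\lambda r)]>0$. The supremum is attained at some $r_0\in(0,\infty)$, where \eqref{Geq} gives $F_1(r_0)=\lambda^{\sigma/m}F_2(\lambda r_0)$. The function
\[
W(x)=|x|^{-\sigma}\big[G_1(|x|)-G_2(\lambda|x|)-S\big]
\]
is nonpositive, is not identically zero, and vanishes at any $x_0$ with $|x_0|=r_0$. It is the potential of $\nu=g-(S/k)\delta_0$, where $g=\rho_\infty[F_1-\lambda^{d-\gamma}F_2(\lambda\,\cdot)]$. As $d-\gamma>\sigma/m$, we have $g(x_0)\le0$. On the other hand $g$ is continuous at $x_0$, so that by (P6)
\[
g(x_0)=\lim_{t\to0}\frac1t\int_0^t(p_\tau*\nu)(x_0)\dd\tau=\lim_{t\to0}\frac{-(p_t*W)(x_0)}t\ge c\int\frac{-W(y)}{|x_0-y|^{d+2s}}\dd y>0 .
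\]
This contradiction shows that $G_1(r)\le G_2(\lambda r)$ for all $\lambda>1$. By symmetry $G_1=G_2$.
\end{proof}

For $\lambda\ge1$ we introduce
\[
u_\lambda(x,t)=\lambda^\alpha u(\lambda^\kappa x,\lambda t),\qquad\rho_\lambda(x)=\lambda^{\kappa\gamma}\rho(\lambda^\kappa x).
\]
Then $u_\lambda$ is a solution with density $\rho_\lambda$ and mass $M$, so it satisfies \eqref{conc} and \eqref{key}. The potential of $f_\lambda=\rho_\lambda u_\lambda$ is $U_\lambda(x,t)=\lambda^{\kappa\sigma}U(\lambda^\kappa x,\lambda t)$. For each $\delta>0$, $\rho_\lambda/\rho_\infty\to1$ uniformly in $\{|x|\ge\delta\}$. By Lemma \ref{upper} and \eqref{key}, for fixed $t$ and $\delta$,
\begin{equation}\label{bdd}
u_\lambda(t)\text{ and }f_\lambda(t)\text{ are bounded in }\{|x|\ge\delta\},\text{ uniformly for large }\lambda .
\end{equation}
If $\gamma<2s$, then $u_\lambda(t)$ is uniformly bounded in the whole of $\R^d$.

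\begin{pro}\label{conv}
A positive Barenblatt profile $F$ of mass $M$ exists, and $E(r)=r^\beta F(r)$ is nonincreasing. If $u$ is simple, then $f_\lambda(1)\to\rho_\infty F$ in $L^1(\R^d)$ as $\lambda\to\infty$.
\end{pro}

\begin{proof}
Let $u$ be simple. Since $U(0)\le C\jx^{-\sigma}$, for $\delta\lambda^\kappa\ge1$ we have
\begin{equation}\label{core}
\int_{B_\delta}\rho_\lambda U_\lambda(0)^{1/m}=\lambda^{-1/m}\int_{B_{\delta\lambda^\kappa}}\rho\,U(0)^{1/m}\le C\delta^{\gamma_*-\gamma}.
\end{equation}

\smallskip
\noindent{\bf Claim 1:} \emph{$U_\lambda(1)$ converges in $L^1_{\rm loc}$ to a radial function $\Phi$.}

\smallskip
Let $\tilde\rho$ be a density satisfying \eqref{H} and \eqref{Hg} with the same $\gamma$ and $c_\infty$, and let $\tilde u$ be a corresponding simple solution of mass $M$. Fix $\ve,\delta\in(0,1)$ and let $\lambda,\lambda'$ be large. We set
\[
\nu=\rho_\lambda\chi_{B_\delta}\Big(\frac{U_\lambda(0)}{(m-1)\ve}\Big)^{1/m},\qquad g_1(t)=f_\lambda(t+\ve),\qquad g_2(t)=(1+\ve)\tilde f_{\lambda'}\Big(\frac t{1+\ve}\Big)+\nu,
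\]
and we check the hypotheses of Lemma \ref{comp}.

By \eqref{key}, $g_1\le\nu$ in $B_\delta$. Outside $B_\delta$ we have $\rho_\lambda\le(1+\ve)\tilde\rho_{\lambda'}$. So, where $g_1>g_2$, there holds $u_\lambda(t+\ve)>\tilde u_{\lambda'}(t/(1+\ve))$, which means $W_t<0$.

As for the initial time, $f_\lambda(0)$ and $\tilde f_{\lambda'}(0)$ are supported in $B_\eta$, with $\eta$ as small as we wish. If $|x|\ge\delta/3$,
\[
U_\lambda(x,\ve)\le U_\lambda(x,0)\le kM(|x|-\eta)^{-\sigma}\le(1+\ve)kM(|x|+\eta)^{-\sigma}\le(1+\ve)\tilde U_{\lambda'}(x,0).
\]
If $|x|<\delta/3$, we split $f_\lambda(\ve)$ over $B_\delta$ and its complement, and get
\[
U_\lambda(x,\ve)\le(I*\nu)(x)+kM(2\delta/3)^{-\sigma}\le(I*\nu)(x)+\tilde U_{\lambda'}(x,0).
\]
Hence $W(0)\le0$, and so $W(1)\le0$. Since $t^{1/(m-1)}U$ is nondecreasing in $t$, we deduce that
\[
U_\lambda(1)\le(1+\ve)^{\frac{m+1}{m-1}}\,\tilde U_{\lambda'}(1)+C\,I*\nu .
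\]
Here $\tilde U_{\lambda'}(1)\le C|x|^{-\sigma}$, and $\|\nu\|_1\le C\ve^{-1/m}\delta^{\gamma_*-\gamma}$ by \eqref{core}. The roles of $u$ and $\tilde u$ can be exchanged, so that for each $R>0$
\[
\limsup_{\lambda,\lambda'\to\infty}\|U_\lambda(1)-\tilde U_{\lambda'}(1)\|_{L^1(B_R)}\le C_R\big(\ve+\ve^{-1/m}\delta^{\gamma_*-\gamma}\big).
\]
We let $\delta\to0$ and then $\ve\to0$. The choice $\tilde u=u$ gives convergence. Taking for $(\tilde\rho,\tilde u)$ the image of $(\rho,u)$ under an orthogonal map shows that the limit is radial.

\smallskip
\noindent{\bf Claim 2:} \emph{There is $F\ge0$, with $r^\beta F$ nonincreasing, such that $\Phi=I*(\rho_\infty F)$, \eqref{Geq} holds a.e., and $f_\lambda(1)\to\rho_\infty F$ in $L^1$.}

\smallskip
Let $G=r^\sigma\Phi$. Since $U_\lambda(x,t)=t^{-\kappa\sigma}U_{\lambda t}(t^{-\kappa}x,1)$, for each $t>0$ we have
\[
U_\lambda(x,t)\to V(x,t)=t^{-\kappa\sigma}\Phi(t^{-\kappa}x)=|x|^{-\sigma}G(t^{-\kappa}|x|).
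\]
The convergence is locally uniform in $x\ne0$, because \eqref{bdd} and the bound on the mass make $U_\lambda(t)$ equicontinuous there. Thus $V(x,\cdot)$ is a nondecreasing concave function of $\theta$. In particular $G$ is nondecreasing and locally Lipschitz, and has one-sided derivatives which agree outside a countable set.

Define $F$ by the first equation in \eqref{Geq}, using the right derivative, and let $\cB=t^{-\alpha}F(t^{-\kappa}|x|)$. Then $V_t=-\cB^m$ for a.e.\ $t$. Concavity says that
\begin{equation}\label{BE}
t^{\frac1{m-1}}\cB(x,t)=|x|^{-\beta}E(t^{-\kappa}|x|)
\end{equation}
is nondecreasing in $t$, that is, $E$ is nonincreasing.

In \eqref{conc}, written for $u_\lambda$ at $t=1$, we let $\lambda\to\infty$ along any sequence and then $t_1,t_2\to1$. This gives $u_\lambda(1)\to F$ a.e. By \eqref{key} and \eqref{core}, $\int_{B_\delta}f_\lambda(1)\le C\delta^{\gamma_*-\gamma}$. Together with \eqref{bdd}, this yields $f_\lambda(1)\to\rho_\infty F$ in $L^1_{\rm loc}$. As the masses are bounded, $\Phi=I*(\rho_\infty F)$.

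Now we use \eqref{flux} with $t=\lambda$ and $R=\lambda^\kappa r$. Letting $\lambda\to\infty$, we find
\[
0\le r^{-2s}\int_{\cA_r}(MI-\Phi)\le Cr^{\gamma-\gamma_*}\qquad\forall r>0 .
\]
So $G(\infty)=kM$, and $\int\rho_\infty F=M$ by (P2). No mass is lost, hence $f_\lambda(1)\to\rho_\infty F$ in $L^1(\R^d)$.

\smallskip
\noindent{\bf Claim 3:} \emph{$F$ is continuous and positive.}

\smallskip
If $s>1/2$, then $\nabla I\in L^1_{\rm loc}$. Since $\rho_\infty F$ is integrable, and locally bounded away from the origin, $\Phi\in C^1(\R^d\setminus\{0\})$. So $F$ is continuous.

Let $s\le1/2$, suppose that $E$ jumps at $r_0$, and take $|x_0|=r_0$. For $t\in(1,2)$, the function $t^{1/(m-1)}\cB(t)-\cB(1)$ is nonnegative. By \eqref{BE}, it is at least $c>0$ in $\{r_0<|y|<r_0t^\kappa\}$. As $V$ is nonincreasing in $t$,
\[
c\int_{r_0<|y|<r_0t^\kappa}I(x_0-y)\dd y\le t^{\frac1{m-1}}V(x_0,t)-V(x_0,1)\le C(t-1).
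\]
We divide by $t-1$ and let $t\downarrow1$. By Fatou's lemma, $I(x_0-\cdot)$ is then integrable on $\partial B_{r_0}$. This is false, because $\sigma\ge d-1$.

Finally, if $F(r_0)=0$, then $F=0$ on $[r_0,\infty)$, where \eqref{Geq} gives $\Phi=MI$. This contradicts (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{uniq} and Proposition \ref{conv} provide the profile $F=F_M$. Applying Proposition \ref{wp}(c) to two simple solutions with proportional data, we see that $\|\rho_\infty(F_M-F_{M'})\|_1\le|M-M'|$. By continuity of dilations in $L^1$, we also have $\|\rho_\infty(\cB(t+1)-\cB(t))\|_1\to0$. Therefore \eqref{approx} and Lemma \ref{mass} extend Proposition \ref{conv} to every solution:
\begin{equation}\label{L1f}
\lim_{t\to\infty}\|\rho u(t)-\rho_\infty\cB(t)\|_1=0 .
\end{equation}
Furthermore
\[
\int|\rho-\rho_\infty|\,u(t)\le\|u(t)\|_\infty\int_{B_R}(\rho+\rho_\infty)+M\,\|1-\rho_\infty/\rho\|_{L^\infty(B_R^c)}.
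\]
Letting $t\to\infty$ and then $R\to\infty$, we obtain \eqref{L1}.

By \eqref{L1f}, $f_\lambda(t)\to\rho_\infty\cB(t)$ in $L^1$ for each $t>0$. Together with \eqref{bdd}, this implies that $U_\lambda(t)\to V(t)$ uniformly in $\{|x|\ge\delta\}$. Then \eqref{conc}, with $t_1=1-h$ and $t_2=1+h$, gives
\[
\Big(\frac\cB\theta\Big)^m(x,1-h)-o(1)\le\Big(\frac{u_\lambda}\theta\Big)^m(x,1)\le\Big(\frac\cB\theta\Big)^m(x,1+h)+o(1)
\]
as $\lambda\to\infty$, uniformly in $\{|x|\ge\delta\}$. The profile $F$ is continuous, and it vanishes at infinity because $(m-1)F^m\le\Phi\le MI$. Letting $h\to0$, we conclude that $u_\lambda(1)\to F$ uniformly in $\{|x|\ge\delta\}$. This is \eqref{outer}.

\smallskip
(i) Let $\gamma<2s$. Then $u_\lambda(t)$ and $F$ are bounded, so $\Phi$ is continuous at the origin. As $x\to0$, the functions $V(x,t)$, which are concave in $\theta$, converge to the smooth function $t^{-\kappa\sigma}\Phi(0)$. Hence their derivatives converge, that is $F^m(0^+)=\kappa\sigma\Phi(0)$. By \eqref{kato}, $\int_{B_r(x)}I(x-y)\rho_\lambda(y)\dd y\le Cr^{2s-\gamma}$ for all $x$ when $r\lambda^\kappa\ge1$, and the same bound holds for $\rho_\infty$. So $U_\lambda(t)\to V(t)$ uniformly in $\R^d$, and the previous argument applies with $\delta=0$.

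\smallskip
(ii) Let $\gamma>2s$, $b=m\beta$ and $A=(c_\infty K_\gamma)^q$. Note that $\kappa(\sigma-b)=\frac1{m-1}$. By $u\le\cU$ and Lemma \ref{Lw}, $E$ is bounded, so $E_0=E(0^+)\in(0,\infty)$. We compute the limit of $r^b\Phi(r)$ as $r\to0$ in two ways. From $\Phi=I*(\rho_\infty F)$, by scaling and dominated convergence, it equals $c_\infty K_\gamma E_0$. From \eqref{Geq} and $G(0^+)=0$, it equals $(m-1)E_0^m$. Hence $E_0^{m-1}=c_\infty K_\gamma/(m-1)$, as claimed, and the limit equals $\theta(1)A$.

Fix $\delta>0$ and let $t(x)=(|x|/\delta)^{1/\kappa}$. By Lemma \ref{Lw}, as $|x|\to\infty$,
\[
\frac{Z(x,t(x))}{w(x)}=\frac{\delta^b\,U_{t(x)}(\delta x/|x|,1)}{\theta(1)\,|x|^b\,w(x)}\to\frac{\delta^b\Phi(\delta)}{\theta(1)A}.
\]
Given $\ve>0$, this limit exceeds $1-\ve$ if $\delta$ is small. Since $Z$ increases in time, there is $r_1$ such that $Z\ge(1-\ve)w$ for $r_1\le|x|\le\delta t^\kappa$. In $B_{r_1}$ the same holds for large $t$, because $Z\to w$ uniformly. We conclude by \eqref{Ztov} with $t_1=t/2$, after reducing $\delta$; note that $\jx\le\delta t^\kappa$ forces $t$ to be large when $\delta$ is small.
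\end{proof}

\section{Asymptotic behaviour for critical densities: proofs}\label{crit}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $L=\log(t^\kappa/\jx)$. We shall show that $Z/(aL)^q\to1$ uniformly as $L\to\infty$. Fix $\eta\in(0,1)$.

\smallskip
\noindent{\bf Claim 1:} \emph{There is $K\ge1$ such that $Z\le[(1+2\eta)a(K+L)]^q$ for $t\ge1$ and $|x|<t^\kappa$.}

\smallskip
Let $R=t^\kappa$. Since $\kappa\sigma=\frac1{m-1}$, Lemma \ref{upper} gives $v\le Z\le C$ outside $B_R$. For $x\in B_R$, the contribution of $\cA_R$ to $Z=\cT v$ is therefore bounded. The contribution of $B_{2R}^c$ is at most $kMR^{-\sigma}/\theta(t)=C$. Hence
\begin{equation}\label{Zsub}
Z\le I*(\rho\chi_{B_R}Z^{1/m})+C\qquad\text{in }B_R .
\end{equation}
Let $\phi=K+L\ge K$ in $B_R$. We estimate $I*(\rho\chi_{B_R}\phi^{q-1})(x)$, splitting the integral at $|y|=N\jx$. If $N=N(\eta)$ is large, the outer part is at most
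\[
(1+\eta)c_\infty k\omega\int_{\jx}^R\Big(K+\log\frac Rr\Big)^{q-1}\frac{\dd r}r\le(1+\eta)a\,\phi^q(x).
\]
In the inner part we have
\[
\phi^{q-1}(y)\le\phi^{q-1}(x)\Big(1+\log_+\frac\jx\jy\Big)^{q-1}\le C_N\,\phi^{q-1}(x)\Big(\frac\jx\jy\Big)^{\sigma/2}.
\]
By (P5), this part is at most $C_N\phi^{q-1}(x)\le C_N\phi^q(x)/K$. As $q/m=q-1$, \eqref{Zsub} shows that the finite number $S=\sup_{B_R}Z/\phi^q$ satisfies
\[
S\le\big((1+\eta)a+C_N/K\big)S^{1/m}+CK^{-q}.
\]
Thus $S\le[(1+2\eta)a]^q$ if $K$ is large, independently of $t$.

\smallskip
\noindent{\bf Claim 2:} \emph{There is $K'$ such that $Z\ge(1+\eta)^{-\frac1{m-1}}[(1-\eta)a(L-K')_+]^q$ for large $t$.}

\smallskip
Let $a'=(1-\eta)a$, and choose $R_0\ge1$ such that $\rho\ge(1-\eta)\rho_\infty$ outside $B_{R_0}$. For $R>R_0$ we set
\[
g=(1-\eta)\rho_\infty\Big(a'\log\frac R{|x|}\Big)^{q-1}\chi_{\{R_0<|x|<R\}},\qquad P=I*g .
\]
By (P3) and $c_\infty k\omega=qa$,
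\[
P(x)\ge\Big(a'\log_+\frac R{\max\{|x|,R_0\}}\Big)^q,
\]
so that $g\le\rho P^{1/m}$.

On the other hand, $g\le CR^{\sigma/2}\rho\jx^{-\sigma/2}\chi_{B_R}$. We use (P5) for $|x|\le2R$, and $\|g\|_1\le CR^\sigma$ for $|x|>2R$. This gives $P\le CR^\sigma\jx^{-\sigma}$. By (P4), $\theta(T)P\le U(1)$ for $T=C_1R^{1/\kappa}$, with $C_1$ independent of $R$. Lemma \ref{bar} now yields $U(t)\ge U(t+1)\ge\theta(t+T)P$. Given a large $t$, we choose $R$ so that $T=\eta t$, and Claim 2 follows.

\smallskip
Since $\eta$ is arbitrary, $Z/(aL)^q\to1$ as $L\to\infty$. By \eqref{conc} and \eqref{key},
\[
\frac{\theta(t/2)Z(t/2)-\theta(t)Z(t)}{\theta(t/2)-\theta(t)}\le v(t)\le Z(t),
\]
so $v/(aL)^q\to1$ as well. As $t\,u^{m-1}=v^{1/q}/(m-1)$, this is \eqref{log}. The behaviour of $F$ follows from \eqref{log} and \eqref{outer}. That of $\|u(t)\|_\infty$ follows from \eqref{log}, since $t\,u^{m-1}\le C_\delta$ for $\jx\ge\delta t^\kappa$ by Lemma \ref{upper} and \eqref{key}.
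\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The definition of $R(t)$ reads $\theta(t)(a\log R(t))^q=kM$. So Lemma \ref{Lw} and \eqref{wlog} give
\begin{equation}\label{massU}
\lim_{t\to\infty}\int_{|x|<R(t)^\vartheta}\rho\,\cU(t)=\vartheta^qM\qquad\forall\vartheta>0 .
\end{equation}
The main point is to prove that
\begin{equation}\label{tight}
\lim_{t\to\infty}\int_{|x|\ge R(t)^\vartheta}f(t)=0\qquad\forall\vartheta>1 .
\end{equation}
Since $R(t)$ increases with both $t$ and $M$, by \eqref{approx} we may assume that $u$ is simple.

Fix $\eta>0$. By \eqref{key}, (P4) and \eqref{Hg}, there is $R_0\ge1$ such that
\[
u^m\le J(t)\,|x|^{2s}f\quad\text{for }|x|>R_0,\qquad J(t)=(1+\eta)\,c_\infty^{-1}\Big(\frac{kM}{(m-1)t}\Big)^{1/q}.
\]
Note that $\int_0^tJ=(1+\eta)k\omega\log R(t)$. For $\ve\in(0,1/2]$ and $N>R_0$ we set
\[
g(y)=|y|^{\ve-2s}\chi_{\{R_0<|y|<N\}},\qquad\zeta=(I*g)(0)-I*g,\qquad\xi(x)=\min\{|x|,N\}^\ve .
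\]
We claim that, with $C_*$ depending only on $d$ and $s$,
\begin{equation}\label{test}
\Big|\zeta-\frac{k\omega}\ve(\xi-R_0^\ve)_+\Big|\le C_*\,\xi .
\end{equation}
Indeed $\frac{k\omega}\ve(\xi-R_0^\ve)_+=\int_{|y|<|x|}I(y)g(y)\dd y$. If $|x|>2N$, the left-hand side of \eqref{test} is thus $(I*g)(x)\le CN^\ve$. If $|x|\le2N$, by scaling it is at most
\[
|x|^\ve\Big(\int_{|y|>1}|I(y)-I(e_1-y)|\,|y|^{\frac12-2s}\dd y+\int_{|y|<1}I(e_1-y)\,|y|^{-2s}\dd y\Big),
\]
where $e_1$ is a unit vector, and both integrals converge.

Let $Y(t)=\int f(t)\xi$. Conservation of mass and $U_t=-u^m$ give
\[
\int f(t)\zeta=\int f(0)\zeta+\int_0^t\!\!\int u^mg\dd x\dd\tau\le\int f(0)\zeta+\int_0^tJY\dd\tau .
\]
Fix $\ve$ so small that $\frac{k\omega}\ve-C_*\ge\frac{k\omega}{(1+\eta)\ve}$. Since $f(0)$ has compact support, \eqref{test} yields
\[
Y(t)\le C+\frac{(1+\eta)\ve}{k\omega}\int_0^tJY\dd\tau ,
\]
with $C$ independent of $N$. By Gronwall's lemma, $Y(t)\le CR(t)^{(1+\eta)^2\ve}$. For a given large $t$ we take $N=R(t)^{(1+\eta)^3}$. Then $\int_{|x|\ge N}f(t)\le N^{-\ve}Y(t)$, which tends to zero as $t\to\infty$. This proves \eqref{tight}.

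Now let $u$ be any solution, $\vartheta>1$ and $\Omega_t=B_{R(t)^\vartheta}$. Since $u\le\cU$,
\[
\|u-\cU\chi_{B_{R(t)}}\|_{1,\rho}\le\int_{\Omega_t}\rho\,(\cU-u)+\int_{\Omega_t\setminus B_{R(t)}}\rho\,\cU+\int_{\Omega_t^c}f .
\]
By Lemma \ref{mass}, \eqref{massU} and \eqref{tight}, the right-hand side tends to $2(\vartheta^q-1)M$. Letting $\vartheta\downarrow1$ we get \eqref{trunc}.

Finally, let $|x|=R(t)$. We split $\theta(w-Z)=I*(\rho(\cU-u))$ at $|y|=|x|/2$. By \eqref{trunc} and \eqref{wlog},
\[
0\le\theta(t)\big(w(x)-Z(x,t)\big)\le o(1)|x|^{-\sigma}+C\theta(t)|x|^{-\sigma}(\log|x|)^{q-1}=o(1)|x|^{-\sigma},
\]
whereas $\theta(t)w(x)\sim kM|x|^{-\sigma}$. So $Z/w\to1$ uniformly on $\partial B_{R(t)}$. Since $Z$ increases in time and converges uniformly to $w$, the same holds in $B_{R(t)}$. It remains to apply \eqref{Ztov} with $t_1=\vartheta^mt$, for which $R(t_1)=R(t)^\vartheta$.
\end{proof}

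\appendix
\section{Well posedness of the parabolic problem}\label{app}

We prove Proposition \ref{wp}. The solution is built as a gradient flow in $\dot H^{-s}$, as is done in \cite{BSV} for bounded domains.

\smallskip
\noindent{\bf Part I: the resolvent.} Let $h>0$ and $0\le g\in L^1_{\rm loc}\cap\dot H^{-s}$. The functional
\[
z\mapsto\frac h2\cE(z,z)+\frac m{m+1}\int\rho|z|^{1+\frac1m}-\int gz
\]
has a unique minimizer in $\dot H^s$. It is nonnegative, and we write it as $u^m$. Then $\rho u+h(-\Delta)^s(u^m)=g$ in distributions, hence in $\dot H^{-s}$. We set $J_hg=\rho u$. Given $g$ and $\tilde g$, we test the difference of the two equations with $\min\{(u^m-\tilde u^m)_+/\ve,1\}$ and let $\ve\to0$. By (P1),
\begin{equation}\label{Tc}
\|(J_hg-J_h\tilde g)_+\|_1\le\|(g-\tilde g)_+\|_1 .
\end{equation}

On $\dot H^{-s}$, define $\Psi(f)=\frac1{m+1}\int\rho u^{m+1}$ if $f=\rho u$ with $0\le u\in L^{m+1}_\rho$, and $\Psi(f)=+\infty$ otherwise. This functional is convex. It is lower semicontinuous, by weak compactness in $L^{m+1}_\rho$. By convexity and (P1), $(-\Delta)^s(u^m)\in\partial\Psi(J_hg)$. Thus $J_hg=(\mathrm{Id}+h\,\partial\Psi)^{-1}g$.

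\smallskip
\noindent{\bf Part II: data $0\le f_0\in L^1\cap L^p$.} Such an $f_0$ has a bounded potential. It lies in the closure of the domain of $\Psi$, being the limit of $\min\{f_0,n\rho\}$. By \cite[Chapters II--IV]{Br}, the formula $f(t)=S(t)f_0=\lim_nJ_{t/n}^nf_0$ defines a semigroup of contractions for the $\dot H^{-s}$ norm. Its trajectories are continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. For $t>0$, $f(t)=\rho u(t)$ lies in the domain of $\partial\Psi$, and the right derivative of $f$ is the strong limit of $(J_hf(t)-f(t))/h$ as $h\to0$.

Write $J_hf(t)=\rho u_h$. The last property says that $u_h^m$ converges in $\dot H^s$, hence a.e.\ along a subsequence. Also $\Psi(\rho u_h)\le\Psi(f(t))$ and $\rho u_h\to f(t)$, so $u_h\rightharpoonup u(t)$ in $L^{m+1}_\rho$. The limit of $u_h^m$ is therefore $u^m(t)$, and $U_t=-u^m$.

Inequality \eqref{Tc} passes to the limit and gives (c), down to $t=0$. By homogeneity, $\lambda^{1/(m-1)}f(\lambda t)$ is the trajectory starting from $\lambda^{1/(m-1)}f_0$. For $\lambda\ge1$ it lies above $f(t)$, by (c), and this is (b). Now \eqref{key} shows that $u(t)$ is bounded. By \eqref{H}, $U(t)\le kM+C\|u(t)\|_\infty$, so that \eqref{key} also gives
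\begin{equation}\label{smooth}
\|u(t)\|_\infty^m\le Ct^{-1}\big(M+\|u(t)\|_\infty\big),
\end{equation}
with $C$ independent of $f_0$. In particular (d) holds.

\smallskip
\noindent{\bf Part III: measure data.} Let $\mu_n=p_{1/n}*\mu\in L^1\cap L^\infty$ and $f_n(t)=S(t)\mu_n$. By (P6), $I*\mu_n\uparrow I*\mu$. By Lemma \ref{comp}, the potentials $U_n(t)$ increase with $n$. Hence
\[
\|f_n(t)-f_j(t)\|^2_{\dot H^{-s}}\le\|f_n(t)\|^2_{\dot H^{-s}}-\|f_j(t)\|^2_{\dot H^{-s}}\qquad\text{for }n\ge j .
\]
For fixed $t>0$ these norms are bounded, by \eqref{smooth}. So $f_n(t)$ converges in $\dot H^{-s}$ to some $f(t)=\rho u(t)$, where $u(t)$ satisfies \eqref{smooth} and $\|u(t)\|_{1,\rho}\le M$. Moreover $f(t+\tau)=S(t)f(\tau)$ for all $\tau>0$, so the properties of Part II hold for positive times.

From $U_n(t)\le U(t)\le I*\mu$ we get $U(t)\uparrow I*\mu$ as $t\downarrow0$. Every vague limit point of $f(t)$ as $t\to0$ thus has potential $I*\mu$, and so equals $\mu$. As the masses do not exceed $M$, the convergence holds against bounded continuous functions. Hence $u$ is a weak solution. The same argument shows that the trajectories of Part II are weak solutions.

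\smallskip
\noindent{\bf Part IV: uniqueness.} For any weak solution, $f\in L^\infty_{\rm loc}((0,\infty);\dot H^{-s})$ by (P4), and $f_t=-(-\Delta)^s(u^m)\in L^2_{\rm loc}((0,\infty);\dot H^{-s})$. So the continuous representative of $f$ satisfies $U_t=-u^m$. The initial condition then gives $U(t)\uparrow I*\mu$ a.e.\ as $t\downarrow0$.

Let $u,\tilde u$ be two weak solutions with the same datum. We apply Lemma \ref{comp} to $g_1=f(t+\ve)$ and $g_2=\tilde f(t+\tau)$, with $\ve,\tau>0$, and find
\[
\operatorname{dist}\big(U(t+\ve)-\tilde U(t+\tau),\mathcal K\big)^2\le\int\big(U(\ve)-\tilde U(\tau)\big)_+f(\ve).
\]
Since $\tilde U(\tau)\uparrow I*\mu\ge U(\ve)$, the right-hand side vanishes as $\tau\to0$. Hence $U(t+\ve)\le\tilde U(t)$. Letting $\ve\to0$ and exchanging the two solutions, we conclude that $u=\tilde u$. \qed

\end{document}
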